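\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{Parallel transport and trivialisations of a Pfaffian line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{kor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Pfaff}{{\tt Pfaff}}
\newcommand{\Pf}{{\tt Pf}}
\newcommand{\tr}{{\tt tr}}
\newcommand{\pr}{{\tt pr}}
\newcommand{\cs}{{\tt cs}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\hHZ}{\widehat{H\Z}}

\begin{document}
\maketitle

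\begin{abstract}
Bunke identified the relative Pfaffian line bundle of a family of spin surfaces, twisted by a spin vector bundle, with a line bundle built from Chern--Simons forms. We give a short proof of this theorem whose only input from index theory is the Bismut--Freed curvature formula. We also show that the isomorphism is unique up to constant phases, and we recover the trivialisation defined by a geometric string structure.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Calculations of the Pfaffian line bundle}

The Dirac operators on a family of spin surfaces, twisted by a real vector bundle, define a Pfaffian line bundle with metric and connection. One can ask for its Chern class, for its isomorphism class as a bundle with connection, or for an actual isomorphism with a bundle defined without analysis. Only the last answer allows one to write down a preferred trivialisation, which is what anomaly cancellation in the supersymmetric sigma model requires.

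The Chern class was found by Freed \cite[Prop.~5.4]{Fre87}. The isomorphism is due to Bunke \cite{Bun}. He adds a mass term, given by a local trivialisation of the twisting bundle, to the Dirac operator and lets the mass tend to infinity. This requires a local index calculation for the perturbed operators, an asymptotic expansion of their $\eta$-form, the subtraction of divergent terms, and an adiabatic limit formula.

For a single surface there are softer arguments. Ramadas, Singer and Weitsman \cite{RSW} identify the Chern--Simons line bundle with the determinant line bundle over the moduli space of flat $SU(2)$-connections. Clingher \cite[Sec.~4.2]{Cli} uses the Bismut--Freed formula to compare Pfaffian and Chern--Simons bundles up to a phase. The work closest to ours is that of Dai, Liang and Zhang \cite[Sec.~2.3]{DLZ}. For a fixed Riemann surface they compute the gauge-equivariant curvature of the Pfaffian over the space of all connections, using an equivariant index theorem, and find that it agrees with that of the Chern--Simons bundle. Parallel transport in the flat quotient bundle, Kostant's formula and the connectedness of the gauge group then give an equivariant isomorphism, determined up to a phase.

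We share with \cite{DLZ} the use of parallel transport and of two elementary facts: connections form an affine space, and the gauge group is connected. We do not need moment maps, equivariant index theory or infinite-dimensional manifolds, and we do not need to know beforehand that the Chern--Simons bundle is well defined. The argument applies to arbitrary families of surfaces and leaves no phase undetermined.

\subsection{Description of the results}

Let $\pi:E\to B$ be a bundle of closed surfaces with a fibrewise Riemannian metric, a horizontal distribution and a spin structure on the vertical bundle $T^v\pi$. These data form a geometric family $\cE$. A geometric vector bundle is a bundle with a metric and a metric connection. For a real geometric bundle $\bV$ of rank $n$ on $E$ we consider the relative Pfaffian
$$\Pf(\bV):=\Pfaff(\cE\otimes_\R\bV)\otimes\Pfaff(\cE)^{-n}\ ,$$
a geometric line bundle on $B$. In \cite{Bun} it is called $\Pfaff(\cE\otimes_\R\bV,J,rel)$.

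Assume that $\bV$ has a spin structure. As in \cite[Sec.~2]{Bun} we take $n\ge3$; smaller ranks are covered by Remark \ref{low}. The spin bundle is then automatically trivial on the fibres of $\pi$. The Chern--Simons forms of its local trivialisations $Q$ define a geometric line bundle $\bL$ on $B$ with distinguished local sections $s_Q$, see Subsection \ref{defL}. Our aim is a new proof of \cite[Thm.~1.1]{Bun}.

\begin{theorem}[Theorem \ref{main}]\label{A}
There is a functorial isomorphism of geometric line bundles
$$\bL\cong\Pf(\bV)\ .$$
\end{theorem}

Functorial means compatible with base change along smooth maps $B'\to B$ and with isomorphisms of the data.

The idea is as follows. In a trivialisation $Q$ the connection of $\bV$ is $d+A$. For the connection $d$ the relative Pfaffian has a canonical section $\mathbf 1$. We transport it along the path $d+tA$ to a section $d_Q$ of $\Pf(\bV)$. The curvature formula shows that $d_Q$ has the same connection form as $s_Q$. The same statement, applied to a homotopy of trivialisations, shows that the transition functions agree as well. These two steps occupy Subsection \ref{sections}.

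By Proposition \ref{unique}, any other functorial isomorphism, and in particular that of \cite{Bun}, differs from ours by a phase which depends only on $n$ and on the spin diffeomorphism type of the fibre. On the level of isomorphism classes we get the following formula.

\begin{kor}\label{B}
In $\hHZ^2(B)$ we have
$$\hat c_1(\Pf(\bV))=\int_{E/B}\frac{\hat p_1}{2}(\bV)\ .$$
\end{kor}

We also give a short proof of the second theorem of \cite{Bun}. A geometric string structure $str$ on $\bV$ in the sense of Waldorf \cite{Wal} has an associated form $H_{str}\in\Omega^3(E)$.

\begin{theorem}[Theorem \ref{string}]\label{C}
Every geometric string structure $str$ on $\bV$ determines a functorial section $s_{str}$ of $\bL$, and hence of $\Pf(\bV)$, which has norm one and satisfies
$$\nabla\log s_{str}=2\pi i\int_{E/B}H_{str}\ .$$
\end{theorem}

In the sigma model one has $E=\Sigma\times B$, and $\bV$ and $str$ are pulled back from the tangent bundle of a string manifold. The section $s_{str}$ then turns the fermionic functional integral, a section of the Pfaffian, into a function.

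\section{The Chern--Simons line bundle $\bL$}

\subsection{Trivialisations and Chern--Simons forms}

For a nowhere vanishing section $s$ of a line bundle with connection we write $\nabla\log s:=s^{-1}\nabla s$. The differential of this one-form is the curvature.

Let $j_t:M\to\R\times M$ be the inclusion at time $t$, and let $\pr$ denote the projection along $\R$. For a form $\alpha$ on $\R\times M$ set $\int_I\alpha:=\int_0^1j_t^*(\iota_{\partial_t}\alpha)\,dt$. Then
\begin{equation}\label{homotopy}
j_1^*\alpha-j_0^*\alpha=d\int_I\alpha+\int_Id\alpha\ .
\end{equation}
Integration over the closed two-dimensional fibres of $\pi$ commutes with $d$, with $\int_I$ and with base change.

For a real geometric bundle $\bV$ on $M$ with curvature $R$ we put
$$\lambda(\bV):=\frac{1}{16\pi^2}\tr(R\wedge R)=-\frac12\ch_2(\nabla^{V\otimes\C})\ .$$
A \emph{trivialisation} $Q$ of a spin bundle $\bV$ is a section of its principal $Spin(n)$-bundle. It identifies $V$ with $M\times\R^n$ and the connection with $d+A$, where $A\in\Omega^1(M,so(n))$. Its Chern--Simons form is
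$$\cs(Q):=\frac1{16\pi^2}\tr\Big(A\wedge dA+\frac23A\wedge A\wedge A\Big)\ .$$
We let $\bV_Q$ be the trivial spin bundle of rank $n$ on $\R\times M$ with the connection $d+tA$. Thus $j_0^*\bV_Q$ is the trivial geometric bundle $\underline\R^n$, and $Q$ identifies $j_1^*\bV_Q$ with $\bV$. We recall the classical transgression formula \cite{CS74}.

\begin{lem}\label{transgression}
We have $\int_I\lambda(\bV_Q)=\cs(Q)$.
\end{lem}
\begin{proof}
The curvature of $\bV_Q$ is $\tilde R=dt\wedge A+t\,dA+t^2A\wedge A$. Hence
$$j_t^*\iota_{\partial_t}\tr(\tilde R\wedge\tilde R)=2t\,\tr(A\wedge dA)+2t^2\,\tr(A\wedge A\wedge A)\ .$$
Now integrate over $t\in[0,1]$.
\end{proof}

\begin{rem}\label{dictionary}
In \cite{Bun} the form $\cs(Q)$ is written as $-\frac12\eta^3(\mathcal W_{t_Q})$. We check this translation, although no proof below depends on it. By definition,
$$\eta^3=\frac1{(2\pi i)^2}\int_0^\infty{\tt str}\big[\partial_t\mathbb A_t\,e^{-\mathbb A_t^2}\big]_3\,dt\ ,\qquad
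\mathbb A_t=d+\begin{pmatrix}A&0\\0&0\end{pmatrix}+t^{\frac12}\begin{pmatrix}0&1\\1&0\end{pmatrix}\ .$$
The blocks of $\mathbb A_t^2-t$ are $R$, $\pm t^{1/2}A$ and $0$. Therefore $\eta^3=\alpha\,\tr(AR)+\beta\,\tr(A^3)$ with universal constants $\alpha,\beta$. The transgression formula for superconnections gives $d\eta^3=\ch_2=-2\lambda$. Since $d\,\tr(AR)=\tr(R^2)+\tr(A^2R)$ and $d\,\tr(A^3)=3\,\tr(A^2R)$, this forces $\alpha=-\frac1{8\pi^2}$ and $\beta=-\frac\alpha3$. Hence $\eta^3=-2\,\cs(Q)$.
\end{rem}

\subsection{Differential characters}

This subsection is needed only for Corollary \ref{B} and Theorem \ref{C}. An element of $\hHZ^k(M)$ is a homomorphism $\chi$ from the smooth $(k-1)$-cycles to $U(1)$ for which there is a $k$-form $K$, its curvature, with
\begin{equation}\label{character}
\chi(\partial c)=\exp\Big(2\pi i\int_cK\Big)
\end{equation}
for all smooth $k$-chains $c$ \cite{CS85}.

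The character $\hat c_1\in\hHZ^2$ of a geometric line bundle sends a loop to $\exp\oint\nabla\log s$, where $s$ is any unit section along the loop. The Cheeger--Simons character $\frac{\hat p_1}2(\bV)\in\hHZ^4(M)$ of a geometric spin bundle is natural under pull-back and has curvature $\lambda(\bV)$.\footnote{These are the signs used in \cite{Bun}. In the more common convention $\hat c_1$ and $\hat p_1$ both change sign, which leaves Corollary \ref{B} unchanged.} If $Q$ is a trivialisation and $z$ is a $3$-cycle, then
\begin{equation}\label{p1}
\frac{\hat p_1}2(\bV)(z)=\exp\Big(2\pi i\int_z\cs(Q)\Big)\ .
\end{equation}
To see this, apply (\ref{character}) to $\frac{\hat p_1}2(\bV_Q)$ and $c=[0,1]\times z$, and use Lemma \ref{transgression}. The end $t=0$ does not contribute, because $\underline\R^n$ is pulled back from a point.

Finally, for $\chi\in\hHZ^4(E)$ the character $\int_{E/B}\chi\in\hHZ^2(B)$ sends a loop $\gamma$ to the value of $\chi$ on the closed $3$-manifold $\gamma^*E\to E$.

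\subsection{The definition of $\bL$}\label{defL}

Let $\bV$ be a geometric spin bundle of rank $n\ge3$ on $E$. For an open set $U\subseteq B$ let $I_U$ be the set of its trivialisations over $E_U:=\pi^{-1}(U)$. A \emph{homotopy} from $Q\in I_U$ to $Q'\in I_U$ is a trivialisation $G$ of $\pr^*\bV$ over $\R\times E_U$ with $j_0^*G=Q$ and $j_1^*G=Q'$.

If $U$ is contractible, then $E_U$ has the homotopy type of a surface. Since $Spin(n)$ is $2$-connected, $I_U$ is then non-empty and any two of its elements are joined by a homotopy.

For $Q\in I_U$ we set
\begin{equation}\label{omega}
\omega_Q:=2\pi i\int_{E_U/U}\cs(Q)\in i\Omega^1(U)\ .
\end{equation}
A homotopy $G$ is itself a trivialisation, namely for the pulled-back family over $\R\times U$. It therefore has a form $\omega_G\in i\Omega^1(\R\times U)$, and we set
\begin{equation}\label{cG}
c(G):=\exp\int_I\omega_G\in C^\infty(U,U(1))\ .
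\end{equation}

\begin{ddd}\label{L}
The geometric line bundle $\bL$ is glued from local unit sections $s_Q$, one for each contractible open set $U$ and each $Q\in I_U$. They are compatible with restriction and satisfy
$$\nabla\log s_Q=\omega_Q\ ,\qquad s_{Q'}=c(G)\,s_Q$$
for every homotopy $G$ from $Q$ to $Q'$.
\end{ddd}

By Remark \ref{dictionary} this is the bundle of \cite[Sec.~2.3]{Bun}. The definition makes sense provided that $c(G)$ depends only on the pair $(Q',Q)$, and that the resulting functions $c(Q',Q)$ satisfy
\begin{equation}\label{cocycle}
c(Q'',Q')\,c(Q',Q)=c(Q'',Q)\ ,\qquad d\log c(Q',Q)=\omega_{Q'}-\omega_Q\ .
\end{equation}
We do not assume these facts. They will come out of the proof of Theorem \ref{main}, and until then we use only (\ref{omega}) and (\ref{cG}).

Once $\bL$ exists, gluing defines $s_Q$ for arbitrary open $U$ and $Q\in I_U$. Let $f:B'\to B$ be a smooth map, let $F:E'\to E$ be the induced map of total spaces, and let $\bL'$ be the line bundle of $F^*\bV$. Since (\ref{omega}) and (\ref{cG}) commute with base change, $f^*s_Q\mapsto s_{F^*Q}$ defines an isomorphism $f^*\bL\cong\bL'$. These isomorphisms are compatible with composition and make $\bL$ functorial.

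\section{The Pfaffian}

\subsection{Three properties of the Pfaffian line bundle}

We recall the construction of $\Pfaff(\cE\otimes_\R\bV)$ from \cite[Sec.~3]{Fre87}. Let $D$ be the twisted Dirac operator. By means of the quaternionic structure of the spinor bundle, $D^+$ becomes a skew bilinear form on positive spinors. Where $\mu>0$ is not an eigenvalue of $D^-D^+$, the eigenspaces with eigenvalues below $\mu$ form a vector bundle $H_\mu$, and the Pfaffian line bundle is $\det H_\mu$. For $\mu<\nu$ the skew form is non-degenerate on the orthogonal complement of $H_\mu$ in $H_\nu$, and its Pfaffian provides the gluing map. The square of the resulting bundle is the inverse of the determinant line bundle, in the conventions of \cite[Ch.~9]{BGV}. It thereby inherits a metric and a connection from the Quillen metric and the Bismut--Freed connection.

We use the following standard properties and nothing else.

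\begin{enumerate}
\item[(P1)] \emph{Naturality.} The geometric line bundle $\Pfaff(\cE\otimes_\R\bV)$ is functorial. Indeed, every step of the construction commutes with base change and with isomorphisms of the data.

\item[(P2)] \emph{Additivity.} The Pfaffian of $\bV\oplus\bV'$ is functorially isomorphic, as a geometric line bundle, to the tensor product of the Pfaffians of $\bV$ and $\bV'$. Indeed, the bundles $H_\mu$ split, the gluing elements have even degree, and the regularised traces which define the metric and the connection are additive. In particular $\Pf(\underline\R^n)$ has a canonical parallel unit section $\mathbf 1$, which is preserved by base change.

\item[(P3)] \emph{The Bismut--Freed formula} (\cite{BF}, \cite[Thm.~10.35]{BGV}, \cite[Thm.~3.1]{Fre87}). The curvature of $\Pfaff(\cE\otimes_\R\bV)$ is the two-form component of
$$-\pi i\int_{E/B}\hat A(\nabla^{T^v\pi})\wedge\ch(\nabla^{V\otimes\C})\ .$$
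\end{enumerate}

Since $\bV$ is real, $\ch(\nabla^{V\otimes\C})-n$ equals $-2\lambda(\bV)$ up to terms of degree greater than four. The $\hat A$-form therefore drops out of the relative curvature, and we get
\begin{equation}\label{curvature}
R^{\Pf(\bV)}=2\pi i\int_{E/B}\lambda(\bV)\ .
\end{equation}

\subsection{Local sections by parallel transport}\label{sections}

Let $U\subseteq B$ be open and $Q\in I_U$. We pull back $\cE$ to $\R\times U$ and twist it with the bundle $\bV_Q$ on $\R\times E_U$. This gives a geometric line bundle $\Pf(\bV_Q)$ on $\R\times U$. By (P1),
$$j_0^*\Pf(\bV_Q)\cong\Pf(\underline\R^n)\ ,\qquad j_1^*\Pf(\bV_Q)\cong\Pf(\bV)_{|U}\ .$$
Let $\sigma$ be the section of $\Pf(\bV_Q)$ which is parallel along the lines $\R\times\{u\}$ and satisfies $j_0^*\sigma=\mathbf 1$. It is smooth and has norm one. We define
$$d_Q:=j_1^*\sigma\in C^\infty(U,\Pf(\bV))\ .$$
The bundle $\bV_Q$, the section $\mathbf 1$ and parallel transport all commute with base change. Hence, under the isomorphisms of (P1),
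\begin{equation}\label{natural}
f^*d_Q=d_{F^*Q}\ .
\end{equation}

\begin{prop}\label{connection}
We have $\nabla\log d_Q=\omega_Q$.
\end{prop}
\begin{proof}
Put $\theta:=\nabla\log\sigma$. Then $j_0^*\theta=0$ because $\mathbf 1$ is parallel, and $\iota_{\partial_t}\theta=0$ by the definition of $\sigma$. Moreover $d\theta$ is the curvature of $\Pf(\bV_Q)$. By (\ref{homotopy}), (\ref{curvature}) and Lemma \ref{transgression},
$$\nabla\log d_Q=j_1^*\theta=\int_Id\theta=2\pi i\int_{E_U/U}\int_I\lambda(\bV_Q)=2\pi i\int_{E_U/U}\cs(Q)\ .$$
This is $\omega_Q$.
\end{proof}

\begin{prop}\label{transition}
If $G$ is a homotopy from $Q$ to $Q'$, then $d_{Q'}=c(G)\,d_Q$.
\end{prop}
\begin{proof}
We apply the construction above to the trivialisation $G$ over the base $\R\times U$. It yields a unit section $d_G$ of $\Pf(\pr^*\bV)\cong\pr^*\Pf(\bV)$. Write $d_G=h\cdot\pr^*d_Q$ with $h\in C^\infty(\R\times U,U(1))$. By (\ref{natural}) we have $j_0^*d_G=d_Q$ and $j_1^*d_G=d_{Q'}$, so that $j_0^*h=1$ and $d_{Q'}=(j_1^*h)\,d_Q$.

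The section $\pr^*d_Q$ is parallel in the direction $\partial_t$. Proposition \ref{connection} for $G$ therefore gives
$$h^{-1}\partial_th=\iota_{\partial_t}\nabla\log d_G=\iota_{\partial_t}\omega_G\ .$$
Integrating from $0$ to $1$ we obtain $j_1^*h=\exp\int_I\omega_G=c(G)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{theorem}\label{main}
The bundle $\bL$ is well defined, and there is a unique isomorphism of geometric line bundles
$$\Phi:\bL\longrightarrow\Pf(\bV)$$
with $\Phi(s_Q)=d_Q$ for all open $U\subseteq B$ and all $Q\in I_U$. It is functorial.
\end{theorem}
\begin{proof}
By Proposition \ref{transition} we have $c(G)=d_{Q'}/d_Q$. So $c(G)$ depends only on $(Q',Q)$ and satisfies the first identity in (\ref{cocycle}). The second identity follows from Proposition \ref{connection}. Thus $\bL$ is well defined.

The unit sections $d_Q$ are compatible with restriction by (\ref{natural}), and by the two propositions they satisfy the relations of Definition \ref{L}. Hence $s_Q\mapsto d_Q$ defines an isomorphism which preserves metrics and connections.

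Base change sends $f^*s_Q$ to $s_{F^*Q}$ by definition, and it sends $f^*d_Q$ to $d_{F^*Q}$ by (\ref{natural}). It therefore commutes with $\Phi$. The same holds for isomorphisms of the data.
\end{proof}

\begin{rem}\label{low}
If $n\le2$, two trivialisations need not be homotopic, and one defines $\bL$ by means of $\bV\oplus\underline\R^3$. This does not change the forms $\lambda$ and $\cs$, and $\Pf(\bV\oplus\underline\R^3)\cong\Pf(\bV)$ by (P2). So Theorem \ref{A} holds in every rank.
\end{rem}

\begin{proof}[Proof of Corollary \ref{B}]
Let $\gamma:S^1\to B$ be a loop. Since $Spin(n)$ is $2$-connected, the pull-back of $\bV$ to the $3$-manifold $\gamma^*E$ has a trivialisation $Q$. Then $d_Q$ is a unit section of $\gamma^*\Pf(\bV)$. By Proposition \ref{connection} and (\ref{p1}), both characters take the value $\exp\big(2\pi i\int_{\gamma^*E}\cs(Q)\big)$ on $\gamma$.
\end{proof}

We finally determine the freedom in Theorem \ref{A}. Let $Q_0$ be the standard trivialisation of $\underline\R^n$. Its connection form $A$ vanishes, so $d_{Q_0}=\mathbf 1$.

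\begin{prop}\label{unique}
Fix $n\ge3$, and let $\Phi':\bL\to\Pf(\bV)$ be a functorial isomorphism of geometric line bundles, defined for all $\cE$ and all $\bV$ of rank $n$. Then $\Phi'=\kappa\Phi$, where $\kappa(b)\in U(1)$ depends only on the spin diffeomorphism type of the fibre $E_b$. If $\Phi'(s_{Q_0})=\mathbf 1$ for all $\cE$, then $\Phi'=\Phi$.
\end{prop}
\begin{proof}
In every family the function $\kappa:=\Phi'/\Phi$ is locally constant, because both maps preserve connections. By base change to a point, $\kappa(b)$ depends only on the isomorphism class of the triple $(\Sigma,g,\bV)$ consisting of the spin surface, the metric and the bundle over $b$.

Choose a trivialisation $Q$ of $\bV$ over $\Sigma$. The family $\bV_Q$ over $\R$ shows that $\kappa(\Sigma,g,\bV)=\kappa(\Sigma,g,\underline\R^n)$. Any two metrics on $\Sigma$ also lie in a family over $\R$, so this number does not depend on $g$. It equals $\Phi'(s_{Q_0})/\mathbf 1$, which proves the last assertion.
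\end{proof}

\section{String structures}

\subsection{The holonomy of a geometric string structure}

Let $p:P\to E$ be the principal $Spin(n)$-bundle of $\bV$. The bundle $p^*\bV$ has a tautological trivialisation $\tau$, and $Q^*\cs(\tau)=\cs(Q)$ for every section $Q$ of $P$.

The Chern--Simons bundle $2$-gerbe of $\bV$ represents $\frac{p_1}2(V)$. It carries a connection whose $3$-form is $\cs(\tau)$; here we again use the signs of \cite{Bun}. A geometric string structure $str$ is a trivialisation of this $2$-gerbe with a compatible connection \cite{Wal}. Part of its data is a gerbe with connection $\cS$ on $P$. If $K\in\Omega^3(P)$ is the curvature of $\cS$, then $H_{str}$ is defined by the equation
\begin{equation}\label{H}
p^*H_{str}=K+\cs(\tau)\ ,
\end{equation}
see \cite[Thm.~1.3.3]{Wal}.

We use only (\ref{H}) and the surface holonomy of $\cS$, which is a character $\chi\in\hHZ^3(P)$ with curvature $K$. The description of string structures by such characters is due to Becker \cite{Bec}. For the transgression of geometric string structures see also \cite{Wal2}.

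\subsection{Proof of Theorem \ref{C}}

For $Q\in I_U$, viewed as a map $E_U\to P$, we define
$$a_Q:U\to U(1)\ ,\qquad a_Q(b):=\chi(Q_*[E_b])\ .$$

\begin{theorem}\label{string}
The local sections $a_Qs_Q$ glue to a functorial unit section $s_{str}$ of $\bL$, and
$$\nabla\log s_{str}=2\pi i\int_{E/B}H_{str}\ .$$
\end{theorem}
\begin{proof}
Let $\gamma:[0,1]\to U$ be a path. We apply (\ref{character}) to the $3$-manifold $\gamma^*E$, mapped to $P$ by $Q$, and get
$$\frac{a_Q(\gamma(1))}{a_Q(\gamma(0))}=\exp\Big(2\pi i\int_\gamma\int_{E_U/U}Q^*K\Big)\ .$$
By (\ref{H}) we have $Q^*K=H_{str}-\cs(Q)$. Hence $a_Q$ is smooth and
$$d\log a_Q=2\pi i\int_{E_U/U}H_{str}-\omega_Q\ .$$
So $a_Qs_Q$ has the asserted connection form.

Now let $G:\R\times E_U\to P$ be a homotopy from $Q$ to $Q'$, and apply (\ref{character}) to its restriction to $[0,1]\times E_b$. We have $G^*K=\pr^*H_{str}-\cs(G)$, and $\pr^*H_{str}$ vanishes on $[0,1]\times E_b$ because $E_b$ is two-dimensional. Therefore $a_{Q'}/a_Q=c(G)^{-1}$, that is, $a_{Q'}s_{Q'}=a_Qs_Q$.

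Any two trivialisations are homotopic locally on $B$, so the sections glue. The result is functorial because $s_Q$ and the holonomy $\chi$ commute with base change.
\end{proof}

The section $\Phi(s_{str})$ of $\Pf(\bV)$ is given locally by $a_Qd_Q$. Together with Theorem \ref{main} this proves Theorem \ref{C}.

\end{document}
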